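\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Flat-band subdiffusion at arbitrary interaction\\
and disorder strength in the Creutz ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that particle transport is slower than diffusive in the interacting
flat-band Creutz ladder with independent on-site disorder. Such disorder destroys
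the local conservation laws of the clean ladder, and its effect has so far been
studied numerically on small systems. At infinite temperature and any filling, the
variance of the charge that crosses a cut in time $t$ is at most $t^{3/7}$ up to
logarithms, uniformly in the system size. Diffusion would give $t^{1/2}$. A density
fluctuation of length $\ell$ is therefore remembered for a time of at least
$\ell^{7/3}$, again up to logarithms. The interaction and the disorder may have any
strength. The disorder distribution may be any distribution broadened by an
arbitrarily narrow Gaussian. The main step is a non-perturbative golden-rule bound
for a weak link between interacting many-body systems.
\end{abstract}

\section{Introduction}\label{intro}

A random potential can stop a quantum particle from diffusing \cite{Anderson}.
Whether it can do so at a finite density of interacting particles is the problem of
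many-body localization (MBL) \cite{Basko,Abanin}. Flat bands offer a second route to
localization, because destructive interference confines particles even without
disorder.

Kuno, Orito and Ichinose \cite{KOI} combined the two mechanisms in the Creutz ladder
\cite{Creutz}. From exact diagonalization of up to 16 rungs, they concluded that
flat-band localization survives interactions and weak disorder. They also observed
random-matrix-like level statistics at intermediate disorder, followed by
conventional MBL at strong disorder. The clean limit is now well understood. Danieli,
Andreanov and Flach \cite{DAF} showed that it belongs to a family of models in which
local conservation laws forbid particle transport exactly. Independent potentials on
the two legs break these laws, and for that case the evidence has remained numerical.
A later study with a somewhat different repulsion found a thermal phase between the
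two localized regimes, and could not rule out subdiffusive dynamics \cite{OKI}.

Rigorous results on other disordered interacting chains do not settle the question.
Subdiffusion has been proved when interactions are present only on a sparse set of
bonds \cite{DHO}, and for strongly disordered spin chains \cite{DGHP}. Proofs of
full-spectrum MBL need strong disorder together with an assumption on level statistics
\cite{Imbrie,LLA,Borgnia}, or a bond distribution whose density diverges at zero
\cite{Borgnia}. Sub-ballistic Lieb--Robinson bounds for random bonds also need a heavy
tail at small coupling \cite{Baldwin}.

In this paper, we prove subdiffusion for the Hamiltonian of Ref.~\cite{KOI}, with its
box distribution of the disorder smoothed on an arbitrarily small scale. The result
holds for all system sizes, fillings, interactions and disorder strengths. It
therefore includes the intermediate regime in which the level statistics suggest
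extended states. We know of no earlier proof for a disordered interacting chain that
needs neither a small parameter nor a singular or heavy-tailed distribution. We do not
prove MBL.

The mechanism is that the flat band turns on-site disorder into weak links. That rare
bottlenecks can cause subdiffusion is a classical idea \cite{Alexander,Agarwal}. The
difficulty is to justify Fermi's golden rule for a weak link at very long times, with
no knowledge of the interacting systems on its two sides. Our method builds on spectral
averaging \cite{Wegner,SimonWolff}, on positive commutators \cite{Mourre}, and on the
logarithmic sum rules of one-dimensional scattering theory \cite{DeiftKillip,TaoThiele}.
The new step is a bound of the last type for a determinant of the many-body propagator.

In Sec.~\ref{model}, we introduce the model, identify the weak links and state the
main theorem. In Sec.~\ref{results}, we prove the bound for one link, combine many
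links, and deduce the memory of density patterns. Section~\ref{conclusion} summarizes
the results and their limits. Two calculations are given in the appendices.

\section{Creutz ladder model and flat-band weak links}\label{model}

We consider spinless fermions $a_j,b_j$ on a finite interval $\Lambda$ of rungs with
open ends. The Hamiltonian of Ref.~\cite{KOI} is
\begin{align}
H=\sum_j\Big[&\big(-it_1(a^\dagger_{j+1}a_j-b^\dagger_{j+1}b_j)
-t_0(a^\dagger_{j+1}b_j+b^\dagger_{j+1}a_j)+\text{h.c.}\big)\nonumber\\
&+VN_jN_{j+1}+\mu_{a,j}n_{a,j}+\mu_{b,j}n_{b,j}\Big],
\label{Creutz}
\end{align}
where $N_j=n_{a,j}+n_{b,j}$ and $V$ is any real number. Operators on rungs outside
$\Lambda$ are set to zero. We work at the flat-band point $t_1=t_0$, in units with
$2t_0=\hbar=1$.

The potentials $\mu_{a,j},\mu_{b,j}$ $(j\in\mathbb{Z})$ are independent and have a
common density $p$. We assume that $p$ is positive and twice differentiable, and that
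\begin{equation}
(\ln p)''\ge-\sigma^{-2}\qquad\text{for some }\sigma>0 .
\label{smooth}
\end{equation}
This holds for the convolution of any probability distribution with a Gaussian of
width $\sigma$. Indeed, $p(x)e^{x^2/2\sigma^2}$ is then a mixture of exponentials, and
hence log-convex. An example is the box $[-\mu/2,\mu/2]$ of Ref.~\cite{KOI} with
slightly rounded edges.

We use the $w$-orbitals of Ref.~\cite{KOI}, normalized and with a change of phase,
\[
A_j=i^j(a_j+ib_j)/\sqrt2,\qquad B_j=i^j(a_j-ib_j)/\sqrt2 .
\]
With $\varepsilon_j=(\mu_{a,j}+\mu_{b,j})/2$ and $\delta_j=(\mu_{a,j}-\mu_{b,j})/2$,
the Hamiltonian becomes
\begin{equation}
H=\sum_j\Big[(A^\dagger_{j+1}B_j+\text{h.c.})+\delta_j(A_j^\dagger B_j+\text{h.c.})
+\varepsilon_jN_j+VN_jN_{j+1}\Big].
\label{chain}
\end{equation}
This is a chain $\dots,A_j,B_j,A_{j+1},\dots$ whose hoppings alternate between
$\delta_j$ and $1$. For a single particle, this form has been used in
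Ref.~\cite{TIAI}. We call the bond $A_j$--$B_j$ the \emph{link} $j$. The charge on its
right is
\[
Q_j=B_j^\dagger B_j+\sum_{k>j}N_k ,
\]
and the only term of $H$ that changes $Q_j$ is the one proportional to $\delta_j$.

To measure transport, we cut the ladder between any two neighboring rungs, which we
label $0$ and $1$. The charge transferred across the cut is
\[
J(t)=N_>(t)-N_>,\qquad N_>=\sum_{k\ge1}N_k,
\]
where $X(t)=e^{itH}Xe^{-itH}$. Four observations follow from Eq.~(\ref{chain}).
\begin{enumerate}
\item If $\delta_j=0$, then $Q_j$ is conserved. In the clean ladder this holds for all
$j$, which is the exact localization of Refs.~\cite{KOI,DAF}.
\item For independent potentials, $\delta_j$ has a finite, non-zero density at zero.
The weakest of $n$ links then has a hopping of order $1/n$. The interaction still
couples the two sides of this link at full strength.
\item The spectrum of $N_>-Q_j$ lies in $[0,2j-1]$, and $\|Q_j(t)-Q_j\|\le|\delta_j|t$
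in operator norm. Hence $\|J(t)\|\le2n-1+t\min_{1\le j\le n}|\delta_j|$ for every $n$.
For the sharp box, the minimum has the mean $\mu/(4n+2)$. Choosing
$n=\lceil\sqrt{\mu t/8}\,\rceil$ gives, for all $V$,
\begin{equation}
\E\|J(t)\|\le1+\sqrt{2\mu t},
\label{box}
\end{equation}
where $\E$ is the disorder average. This elementary bound still allows diffusion.
\item For $t_1\neq t_0$, a hopping $(t_1-t_0)B^\dagger_{j+1}A_j$ appears and bypasses
the links. The bottlenecks are thus a property of the flat band.
\end{enumerate}

Let $\langle\cdot\rangle=\tr(\rho\,\cdot)$ be the infinite-temperature state at filling
$\nu\in(0,1)$. In this state each site is occupied independently with probability
$\nu$, and $\rho$ is a function of the total particle number. Our main result is the
following.

\begin{theorem}\label{main}
Let $t_1=t_0$, let $V$ be real, and let $p$ satisfy Eq.~(\ref{smooth}). There are
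constants $C,\beta>0$, depending only on $V$ and $p$, such that
\begin{equation}
\E\langle J(t)^2\rangle\le C\,t^{3/7}(\ln t)^{\beta}
\label{mainbound}
\end{equation}
for every ladder $\Lambda$, every cut, every filling $\nu$ and all $t\ge2$.
\end{theorem}

Two comments may help before the proof. (1) A diffusion constant $D>0$ would give
$\langle J(t)^2\rangle\simeq2\chi\sqrt{Dt/\pi}$, where $\chi=2\nu(1-\nu)$.
Theorem~\ref{main} excludes this. (2) The exponent can be understood heuristically. A
link with $\delta\sim1/\ell$ lies within a distance $\ell$ of the cut, and the charge
between them fluctuates by $\sqrt\ell$. If up to $|\delta|t$ particles could cross the
link, we would only get $\langle J^2\rangle\lesssim t^{2/3}$. We shall show that the
mean number is at most $\delta^2t(1+|\delta|\sqrt t)$, up to logarithms. This reaches
$\sqrt\ell$ at $t\sim\ell^{7/3}$.

\section{Analytical studies}\label{results}

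In this section, we prove Theorem~\ref{main}. We fix a number $K\ge2$ once and for all.
The letters $C,c,\beta$ denote positive constants that depend only on $V$, $p$ and $K$,
and they may change from line to line.

\subsection{Charge transfer through one link}\label{onelink}

All operators below conserve the total particle number, and on such operators
$\langle XY\rangle=\langle YX\rangle$. We write
$\langle X,Y\rangle=\langle X^\dagger Y\rangle$ and $\|X\|_2^2=\langle X,X\rangle$.
For Hermitian $X$, the map $\ad X=[X,\cdot\,]$ is self-adjoint in this inner product.

Until the end of Sec.~\ref{prooflink}, we study one link with at least two rungs on its
left. We relabel it as $j=0$ and write
\[
Q=Q_0,\quad\delta=\delta_0,\quad T=A_0^\dagger B_0,\quad W=T+T^\dagger,\quad
H=H_0+\delta W .
\]
Then $[H_0,Q]=0$, and $T$ lowers $Q$ by one.

Any operator splits as $X=\sum_nX^{(n)}$ with $[Q,X^{(n)}]=nX^{(n)}$. We define
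\begin{equation}
|X|_Q^2=\sum_n|n|\,\|X^{(n)}\|_2^2
=\int_{-\infty}^{\infty}\frac{d\theta}{2\pi\theta^2}\,
\|e^{i\theta Q}Xe^{-i\theta Q}-X\|_2^2 .
\label{seminorm}
\end{equation}
This is the usual $H^{1/2}$ seminorm for the $U(1)$ rotation generated by $Q$. The
integral form gives
\begin{equation}
|XY|_Q\le\|X\|\,|Y|_Q+|X|_Q\,\|Y\| .
\label{Leibniz}
\end{equation}
If $Q$ is measured at times $0$ and $t$ in the state $\rho$, the mean absolute
difference of the two outcomes is $|e^{-itH}|_Q^2$.

Let $\E'$ be the conditional average over $\varepsilon_k$ with $k\ge-1$, given all
$\delta_k$ and the remaining $\varepsilon_k$. Let $\one_r$ be the indicator of the event
$|\varepsilon_0-\varepsilon_{-1}|\le r$. Until the end of Sec.~\ref{prooflink}, we assume
\begin{equation}
K^{-1}\le|\delta_{-1}|\le K .
\label{regular}
\end{equation}

\begin{theorem}\label{link}
There is a constant $\delta_*\in(0,\frac1{16}]$ such that, for $|\delta|\le\delta_*$
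and $t\ge2$,
\[
\E'\big[\one_K\,|e^{-itH}|_Q^2\big]\le C\,\delta^2t\,(1+|\delta|\sqrt t)\,(\ln t)^\beta .
\]
\end{theorem}

Up to logarithms, the golden-rule rate $\delta^2$ is thus an upper bound all the way to
the kinetic time $t\sim\delta^{-2}$.

\subsection{Collective shift of the random potential}\label{shift}

We shall average over a bias across the link. The disorder supplies such a bias,
because a common shift of $m$ potentials by an amount $m^{-1/2}$ costs little
probability. For $0<\kappa\le\frac12$, put
\[
G_m=\sum_{k=0}^{m}N_k-\frac\kappa2N_{-1},\qquad G=\sum_{k\ge0}N_k-\frac\kappa2N_{-1}.
\]
We write $G_m=\sum_k\varphi_kN_k$. The shift $\varepsilon\to\varepsilon+u\varphi$ then
turns $H$ into $H+uG_m$, and it changes $\varepsilon_0-\varepsilon_{-1}$ by at most
$2|u|$. Let $\Av_{u_0}$ denote the uniform average over $|u|\le u_0$. The next lemma
uses the two-sided shift familiar from Pfister's proof of the Mermin--Wagner theorem
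\cite{Pfister}.

\begin{lemma}\label{lemshift}
If $u_0^2(m+2)\le\sigma^2$, then
$\E'F(\varepsilon)\le e\,\E'\Av_{u_0}F(\varepsilon+u\varphi)$ for every $F\ge0$.
\end{lemma}

\begin{proof}
The conditional density of the shifted variables is
$\varpi(\varepsilon)\propto\prod_kp(\varepsilon_k+\delta_k)p(\varepsilon_k-\delta_k)$.
Equation~(\ref{smooth}) gives
\begin{equation}
\sqrt{p(x+h)p(x-h)}\ge p(x)\,e^{-h^2/2\sigma^2}.
\label{geomean}
\end{equation}
Since $\sum_k\varphi_k^2\le m+2$, for $|u|\le u_0$ we obtain
\[
\tfrac12\big[\varpi(\varepsilon+u\varphi)+\varpi(\varepsilon-u\varphi)\big]
\ge\sqrt{\varpi(\varepsilon+u\varphi)\varpi(\varepsilon-u\varphi)}
\ge e^{-1}\varpi(\varepsilon).
\]
Multiply by $F(\varepsilon)$, integrate over $\varepsilon$, and average over $u$.
\end{proof}

The far end of the shifted region is not felt at the link until times of order $m$. To
see this, we use the Lieb--Robinson bound for even fermionic interactions \cite{NSY} in
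the form
\[
\|[T(s),N_k]\|\le Ce^{v|s|-|k|}.
\]
Here $C$ and $v\ge1$ depend only on $V$. The disorder does not enter them, since it
acts on single rungs and is removed by passing to the interaction picture. Let $T_m(s)$
and $T_\infty(s)$ denote $T$ evolved with $H+uG_m$ and $H+uG$. For $|u|\le1$, Duhamel's
formula gives
\begin{equation}
\|T_m(s)-T_\infty(s)\|\le Ce^{v|s|-m}.
\label{LR}
\end{equation}
The same bound holds with $H_0$ in place of $H$.

There is one obstacle. Both ends of the link lie on the same rung and feel the same
potential. In fact $\sum_{k\ge0}N_k=Q+A_0^\dagger A_0$ commutes with $W$, so the shift
is not directly a bias across the link. The small term on rung $-1$ and a local
rotation repair this, in the spirit of a Mourre estimate \cite{Mourre}.

\begin{lemma}\label{lemgap}
There are $\kappa\in(0,\frac12]$ and $\gamma\in(0,1)$, depending only on $K$ and $V$,
with the following property. Assume Eq.~(\ref{regular}), $|\delta|\le1$ and
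$|\varepsilon_0-\varepsilon_{-1}|\le K+4$. Then for all real $u$, up to an additive
constant,
\begin{equation}
e^{-iuS}(H+uG)e^{iuS}=H+u\Gamma+u^2X_u,\qquad\Gamma=Q+R+\delta(T'+T'^\dagger).
\label{rotation}
\end{equation}
The Hermitian operators $S$ and $R$ commute with $Q$ and do not depend on $\delta$ or
$u$. The operator $T'$ lowers $Q$ by one, and
\[
\|R\|\le\frac{1-\gamma}2,\qquad\|S\|,\|T'\|\le1,\qquad\|X_u\|\le C,\qquad
|X_u|_Q\le C|\delta| .
\]
\end{lemma}

The proof is in Appendix A, and we use these $\kappa$ and $\gamma$ from now on. The
point is that $Q+R$ has a gap $\gamma$ between consecutive charge sectors.

\subsection{Non-perturbative golden-rule bound}\label{golden}

The golden-rule rate is $\delta^2$ times the spectral weight of $T$ at zero frequency.
With a Lorentzian broadening $y>0$, this weight is
\begin{equation}
\cA_y=\cA_y(H_0,T)=\re\langle T,Y\rangle=y\|Y\|_2^2,\qquad Y=(y+i\ad H_0)^{-1}T .
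\label{weight}
\end{equation}
Let $\cP_y(u)=y/[\pi(u^2+y^2)]$ be the Poisson kernel. For $F\ge0$ and $u_0\le y$,
\begin{equation}
\Av_{u_0}F\le\frac{\pi y}{u_0}\int du\,\cP_y(u)F(u).
\label{dominate}
\end{equation}

\begin{lemma}\label{lemgolden}
Let $\Gamma$ be as in Lemma~\ref{lemgap}, and let $0<y\le1$ and
$|\delta|\le\gamma y/16$. Then for all $t\ge0$,
\[
\int du\,\cP_y(u)\,\big|e^{-it(H+u\Gamma)}\big|_Q^2
\le C\delta^2\,(t+y^{-1})(1+\cA_y).
\]
The constant depends only on $\gamma$, and $H_0$ may be any Hermitian operator that
commutes with $Q$ and with the total particle number.
\end{lemma}

\begin{proof}
We first work in a sector of fixed total particle number, with the Frobenius norm
$\|X\|_F^2=\tr X^\dagger X$. For an integer $q$, let $P$ project onto $Q\ge q$, and put
$\bar P=1-P$. Values of $q$ with $P=0$ or $\bar P=0$ do not contribute below. Let
$T_q,T'_q,Y_q$ be $T,T',Y$ multiplied on the right by the projector onto $Q=q$. Put
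\[
\Gamma_q=\Gamma-q+\tfrac12,\qquad U(u)=e^{-it(H+u\Gamma_q)},\qquad
\alpha_q^2=\|Y_q\|_F^2+\|T'_q\|_F^2 .
\]
Let $r$ be the rank of $P$, and let $\lambda$ be the sum of the $r$ largest eigenvalues
of $\Gamma_q$. Consider the entire function
\begin{equation}
f(u)=e^{itu\lambda}\det\big(PU(u)P\big),
\label{det}
\end{equation}
where the determinant is taken on the range of $P$.

On the $r$-th exterior power of the sector, $H$ and $\Gamma_q$ induce additive
operators $\hat H$ and $\hat\Gamma_q$, with $\hat\Gamma_q\le\lambda$. The number $f(u)$
is the expectation of $\exp[-it\hat H-itu(\hat\Gamma_q-\lambda)]$ in the wedge product
of an orthonormal basis of the range of $P$. For $\im u\ge0$, the exponent has a
non-positive Hermitian part. Hence $|f|\le1$ in the closed upper half-plane, and the
Poisson--Jensen inequality for bounded analytic functions \cite{Garnett} gives
\[
\ln|f(iy)|\le\int du\,\cP_y(u)\ln|f(u)| .
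\]
For real $u$, put $B=\bar PU(u)P$. Unitarity gives
$|f(u)|^2=\det(1-B^\dagger B)\le e^{-\|B\|_F^2}$. Therefore
\begin{equation}
\int du\,\cP_y(u)\,\|\bar PU(u)P\|_F^2\le-2\ln|f(iy)| .
\label{Jensen}
\end{equation}

The problem has now been moved to the imaginary bias $iy$, which damps transitions
across the link at a rate of order $\gamma y$. In Appendix B, we show that
\begin{equation}
-\ln|f(iy)|\le C\delta^2(1+yt)\,\alpha_q^2 .
\label{imag}
\end{equation}

It remains to sum over $q$. For real $u$, $U(u)$ depends on $q$ only through a phase,
and unitarity gives $\|\bar PUP\|_F=\|PU\bar P\|_F$. The sum
$\sum_q(\|\bar PUP\|_F^2+\|PU\bar P\|_F^2)$ counts each $\|U^{(n)}\|_F^2$ exactly $|n|$
times. Also $\sum_q\alpha_q^2=\|Y\|_F^2+\|T'\|_F^2$. Finally, we sum over the
particle-number sectors with the weights given by $\rho$, and use
$\|Y\|_2^2+\|T'\|_2^2\le(\cA_y+1)/y$.
\end{proof}

\subsection{Spectral weight at low frequency}\label{spectral}

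The trivial bound $\cA_y\le1/y$ is not sufficient. We improve it by using the
collective shift on a sequence of length scales.

\begin{lemma}\label{lemweight}
For $0<y\le1$, the average $a(y)=\E'[\one_{K+4y}\,\cA_y]$ satisfies
$a(y)\le C[\ln(e/y)]^\beta$.
\end{lemma}

\begin{proof}
Let $y\le y_*$, where $y_*\le\frac18$ is a sufficiently small constant. Put
$\eta=y^{2/3}\ge2y$ and $m=\lfloor\sigma^2\eta^{-2}\rfloor-2$. We shall prove
\begin{equation}
a(y)\le C\,[1+a(\eta)].
\label{recursion}
\end{equation}
Since $4y+2\eta\le4\eta$, Lemma~\ref{lemshift} gives
\begin{equation}
a(y)\le e\,\E'\big[\one_{K+4\eta}\Av_\eta\,\cA_y(H_0+uG_m,T)\big].
\label{step0}
\end{equation}
We estimate the right-hand side in three steps, for $|u|\le\eta$.

First, we replace $G_m$ by $G$. We have
$\cA_y(H_0,T)=\int_0^\infty ds\,e^{-ys}\re\langle T,e^{-isH_0}Te^{isH_0}\rangle$.
Split this integral at $s=m/2v$ and use Eq.~(\ref{LR}). The replacement then changes
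$\cA_y$ by at most $Cy^{-1}(e^{-m/2}+e^{-ym/2v})$. This is less than $1$ for small
$y_*$, because $m\simeq\sigma^2y^{-4/3}$.

Second, we apply the rotation (\ref{rotation}) with $\delta=0$. Writing
$\Gamma_0=Q+R$, we have
\[
\cA_y(H_0+uG,T)=\cA_y\big(H_0+u\Gamma_0+u^2X_u,\;e^{-iuS}Te^{iuS}\big).
\]
For any Hermitian $H_*$ and any $T_*$, diagonalizing $\ad H_*$ gives the standard formula
\[
\cA_y(H_*,T_*)=\min_\Phi\Big\{y\|\Phi\|_2^2+y^{-1}\|T_*-i[H_*,\Phi]\|_2^2\Big\}.
\]
We take the minimizer for the pair $(H_0+u\Gamma_0,T)$ as a trial operator. Since
$u^2\le y$, $\|X_u\|\le C$ and $\|e^{-iuS}Te^{iuS}-T\|\le2|u|$, we obtain
\[
\cA_y(H_0+uG,T)\le C\big[1+\cA_y(H_0+u\Gamma_0,T)\big].
\]

Third, we average over $u$. On the operators that lower $Q$ by one,
\[
\ad(H_0+u\Gamma_0)=\cL-u\cG,\qquad\cL=\ad H_0,\qquad\cG=1-\ad R,
\]
and $\gamma\le\cG\le2$. The function $\langle T,(y+i\cL-iu\cG)^{-1}T\rangle$ is
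therefore bounded and analytic for $\im u\ge0$. The Poisson formula gives
\[
I:=\int du\,\cP_\eta(u)\,\cA_y(H_0+u\Gamma_0,T)=\re\langle T,\Psi\rangle,\qquad
\Psi=(y+\eta\cG+i\cL)^{-1}T .
\]
In particular, $I=\langle\Psi,(y+\eta\cG)\Psi\rangle\ge\gamma\eta\|\Psi\|_2^2$. Let
$\Psi_0=(\eta+i\cL)^{-1}T$, so that
$\re\langle\Psi_0,T\rangle=\eta\|\Psi_0\|_2^2=\cA_\eta$. Then
\[
I=\re\langle\Psi_0,(\eta-i\cL)\Psi\rangle
=\re\langle\Psi_0,(\eta+y+\eta\cG)\Psi\rangle-\cA_\eta
\le4\eta\|\Psi_0\|_2\|\Psi\|_2\le4\sqrt{\cA_\eta I/\gamma}.
\]
Thus $I\le16\cA_\eta/\gamma$. Together with Eqs.~(\ref{dominate}) and (\ref{step0}),
this proves Eq.~(\ref{recursion}).

The map $y\mapsto y^{2/3}$ takes $y$ above $y_*$ in at most $C+\ln\ln(e/y)/\ln\frac32$
steps, and there $a\le1/y_*$. Each step multiplies the bound on $1+a$ by a constant,
which proves the lemma.
\end{proof}

\subsection{Proof of the bound for one link}\label{prooflink}

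\begin{proof}[Proof of Theorem~\ref{link}]
Take $\delta_*=\gamma/16$ and
\[
m=\lceil(v+1)t\rceil,\qquad u_0=\min\{t^{-1/2},\,\sigma(m+2)^{-1/2}\},\qquad
y=\max\{t^{-1/2},\,16|\delta|/\gamma\}.
\]
Then $ct^{-1/2}\le u_0\le y\le1$, and Lemma~\ref{lemshift} gives
\begin{equation}
\E'\big[\one_K|e^{-itH}|_Q^2\big]
\le e\,\E'\big[\one_{K+4y}\Av_{u_0}|e^{-it(H+uG_m)}|_Q^2\big].
\label{start}
\end{equation}

We again replace $G_m$ by $G$. For $H_m=H+uG_m$, consider the unitary
$\Theta(s)=e^{isH_m}e^{i\theta Q}e^{-isH_m}e^{-i\theta Q}$. For $X=e^{-itH_m}$, the norm
in the integrand of Eq.~(\ref{seminorm}) equals $\|\Theta(t)-1\|_2$. Moreover,
\[
\dot\Theta(s)=i\delta\big[(1-e^{-i\theta})T_m(s)+\text{h.c.}\big]\Theta(s).
\]
By Eq.~(\ref{LR}), the replacement changes $\Theta(t)$ by at most
$C|\delta||1-e^{i\theta}|$ in norm. Hence
\begin{equation}
|e^{-it(H+uG_m)}|_Q\le|e^{-it(H+uG)}|_Q+C|\delta| .
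\label{far}
\end{equation}

Next, put $U_u(s)=e^{-is(H+u\Gamma)}$ and $\tilde U_u(s)=e^{-is(H+u\Gamma+u^2X_u)}$.
Since $S$ commutes with $Q$, Lemma~\ref{lemgap} gives
$|e^{-it(H+uG)}|_Q=|\tilde U_u(t)|_Q$. Duhamel's formula reads
\[
\tilde U_u(s)=U_u(s)-iu^2\int_0^sds'\,U_u(s-s')X_u\tilde U_u(s').
\]
Let $\zeta(s)^2=\Av_{u_0}|U_u(s)|_Q^2$, and define $\tilde\zeta$ from $\tilde U_u$ in
the same way. We use Eq.~(\ref{Leibniz}), Minkowski's inequality and $u^2\le1/t$ to get
\[
\tilde\zeta(s)\le\zeta(s)+\frac Ct\int_0^sds'\,\big[\zeta(s')+|\delta|+\tilde\zeta(s')\big].
\]
Gronwall's inequality gives $\tilde\zeta(t)\le C[\,|\delta|+\sup_{s\le t}\zeta(s)]$.

Finally, Eq.~(\ref{dominate}) and Lemma~\ref{lemgolden} give, for $s\le t$,
\[
\zeta(s)^2\le C\frac y{u_0}\,\delta^2(t+y^{-1})(1+\cA_y)
\le C\delta^2t\,(1+|\delta|\sqrt t)(1+\cA_y).
\]
We insert these bounds and Eq.~(\ref{far}) in Eq.~(\ref{start}). Lemma~\ref{lemweight}
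with $y\ge t^{-1/2}$ completes the proof.
\end{proof}

\subsection{Distribution of weak links and emergence of subdiffusion}\label{manylinks}

We now return to the original labels, with the cut between rungs $0$ and $1$.
Theorem~\ref{link} controls a first moment. To obtain a variance, we use a sequence of
weaker and weaker links.

\begin{proof}[Proof of Theorem~\ref{main}]
For $0<\eta\le\delta_*$, call an even number $j\ge2$ \emph{$\eta$-good} if
\[
|\delta_j|\le\eta,\qquad K^{-1}\le|\delta_{j-1}|\le K,\qquad
|\varepsilon_j-\varepsilon_{j-1}|\le K .
\]
These events are independent for different even $j$. Their common probability is at
least $c\eta$, because $p$ is continuous and positive. Integrating Eq.~(\ref{geomean})
over $h$ and using the Cauchy--Schwarz inequality shows that
$p\le1/(\sigma\sqrt{2\pi})$. Hence $\mathbb{P}(|\delta_j|\le\eta)\le C\eta$.

Since $\|J(t)\|\le t$, we may assume that $t^{-3/7}\le\delta_*$. For $k\ge0$, let
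$\eta_k=2^{-k}t^{-3/7}$, and let $x_k$ be the smallest $\eta_k$-good number. The
sequence $x_k$ is non-decreasing and tends to infinity almost surely. It satisfies
\begin{equation}
\mathbb{P}(x_k>n)\le Ce^{-c\eta_kn}.
\label{geometric}
\end{equation}

Let the occupations of all orbitals $A_j,B_j$ be measured at times $0$ and $t$. The
outcomes $(\mathbf n,\mathbf n')$ have the probability
$\langle\mathbf n|\rho|\mathbf n\rangle\,|\langle\mathbf n'|e^{-itH}|\mathbf n\rangle|^2$.
For every disorder realization, each of $\mathbf n$ and $\mathbf n'$ is a Bernoulli
configuration of density $\nu$. In the rest of this proof, $\E$ and $\mathbb P$ include
the outcomes. Let $\Delta$ and $\Delta_k$ be the measured changes of $N_>$ and
$Q_{x_k}$, with $\Delta_k=0$ if $x_k\notin\Lambda$. Since
$\langle J(t)^2\rangle=\|[N_>,e^{-itH}]\|_2^2$, we have
$\E\langle J(t)^2\rangle=\E\Delta^2$.

The event that no even number below $j$ is $\eta_k$-good depends only on the rungs up
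to $j-2$. These are held fixed in the average $\E'$ for the link $j$. We may therefore
apply Theorem~\ref{link} for each possible value $j=2n+2$ of $x_k$, and obtain
\begin{equation}
\E|\Delta_k|\le\sum_{n\ge0}(1-c\eta_k)^n\,C\eta_k\cdot
\eta_k^2t(1+\eta_k\sqrt t)(\ln t)^\beta\le C\,4^{-k}t^{3/14}(\ln t)^\beta .
\label{first}
\end{equation}

The difference $\xi_k=\Delta_k-\Delta_{k+1}$ is the change of the particle number on at
most $2x_{k+1}$ orbitals. We apply Hoeffding's inequality \cite{Hoeffding} to
$\mathbf n$ and to $\mathbf n'$. At fixed disorder, it bounds the probability of
$|\xi_k|>w$ by $4\exp(-w^2/4x_{k+1})$. Using Eq.~(\ref{geometric}) for $x_{k+1}$ with
$n=w/\sqrt{\eta_k}$, we get
\[
\mathbb{P}(|\xi_k|>w)\le Ce^{-cw\sqrt{\eta_k}} .
\]
Take $w_k=C\eta_k^{-1/2}\ln(1/\eta_k)$ with $C$ large. The event $|\xi_k|>w_k$ then
contributes at most $\eta_k$ to $\E\xi_k^2$. By Eq.~(\ref{first}),
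\[
\E\xi_k^2\le w_k\,\E|\xi_k|+\eta_k\le C\,2^{-k}t^{3/7}(\ln t)^{\beta+1}.
\]
Similarly, $\Delta-\Delta_0$ is the change of the particle number on at most $2x_0$
orbitals, so $\E(\Delta-\Delta_0)^2\le2\E x_0\le Ct^{3/7}$. Minkowski's inequality for
the sum
\[
\Delta=(\Delta-\Delta_0)+\sum_{k\ge0}\xi_k
\]
now gives Eq.~(\ref{mainbound}).
\end{proof}

\subsection{Memory of density patterns}\label{dynamics}

Reference~\cite{KOI} observed that the clean ladder remembers an initial density
pattern. Theorem~\ref{main} gives a quantitative memory bound in the presence of
disorder. Let $\tilde N_j=N_j-2\nu$. For an interval $\mathcal I\subset\Lambda$ of
$\ell$ rungs, let $\tilde N_{\mathcal I}=\sum_{j\in\mathcal I}\tilde N_j$, so that
$\langle\tilde N_{\mathcal I}^2\rangle=\chi\ell$. Let $\Sigma(t)$ be the right-hand side
of Eq.~(\ref{mainbound}), with $C$ so large that $\Sigma(2)\ge4$.

\begin{corollary}\label{memory}
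For $t\ge2$ and $0\le s\le t$,
\begin{equation}
\frac{\E\langle\tilde N_{\mathcal I}(s)\tilde N_{\mathcal I}\rangle}
{\langle\tilde N_{\mathcal I}^2\rangle}\ge1-\frac{2\Sigma(t)}{\chi\ell}.
\label{block}
\end{equation}
If $\ell=\lceil4\Sigma(t)/\chi\rceil$, the autocorrelation on a single rung satisfies
\begin{equation}
\frac1\ell\sum_{j\in\mathcal I}\frac2t\int_0^tds\,\Big(1-\frac st\Big)
\E\langle\tilde N_j(s)\tilde N_j\rangle\ge\frac{\chi}{4\ell}
\ge\frac{c\,\chi^2}{t^{3/7}(\ln t)^\beta}.
\label{local}
\end{equation}
\end{corollary}

\begin{proof}
The operator $\tilde N_{\mathcal I}(s)-\tilde N_{\mathcal I}$ is the difference of the
charges transferred across two cuts. Theorem~\ref{main}, with $\|J(s)\|\le2$ for
$s\le2$, gives $\E\|\tilde N_{\mathcal I}(s)-\tilde N_{\mathcal I}\|_2^2\le4\Sigma(t)$.
Expanding the square gives Eq.~(\ref{block}).

Let $\bar N_j=t^{-1}\int_0^t\tilde N_j(s)\,ds$. The left-hand side of
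Eq.~(\ref{local}) equals $\ell^{-1}\sum_{j\in\mathcal I}\E\|\bar N_j\|_2^2$. By
Eq.~(\ref{block}) and the Cauchy--Schwarz inequality,
\[
\frac{\chi\ell}2\le\sum_{j\in\mathcal I}\E\langle\tilde N_{\mathcal I},\bar N_j\rangle
\le\sqrt{\chi\ell}\,\Big(\ell\sum_{j\in\mathcal I}\E\|\bar N_j\|_2^2\Big)^{1/2}.
\]
Squaring this gives Eq.~(\ref{local}).
\end{proof}

If $\ell\to\infty$ with $t=\ell^z$ and $0<z<7/3$, the correlation in Eq.~(\ref{block})
tends to one. In particular, density fluctuations are frozen on the diffusive scale
$t\sim\ell^2$. Equation~(\ref{local}) shows that the local memory, averaged in time,
decays more slowly than the diffusive law $t^{-1/2}$.

\section{Conclusion}\label{conclusion}

We have proved that the disordered flat-band Creutz ladder has no diffusive phase at
infinite temperature. For every interaction, filling and disorder strength, the
dynamical exponent of density relaxation is at least $7/3$. The flat band therefore
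continues to obstruct transport after the disorder has destroyed its local conservation
laws. Any thermal regime of this model must be subdiffusive.

The result has several limits. It is an upper bound on transport, and it does not
decide whether the weakly disordered ladder is many-body localized. It concerns the
charge crossing one cut at infinite temperature, and we have not bounded energy
transport or the Green--Kubo integral of the total current. The constants may be large
for strong interactions or small $\sigma$, so the asymptotic regime may lie beyond the
reach of exact diagonalization. The box distribution with perfectly sharp edges
violates Eq.~(\ref{smooth}), and for it we have stated only the elementary bound
(\ref{box}).

We do not expect the exponent $7/3$ to be optimal. A classical resistor network with
rates $\delta_j^2$ \cite{Alexander} suggests the value $3$ in a thermal regime. Closing
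this gap is an open problem. Lemma~\ref{lemgolden} uses nothing about the geometry of
the ladder, and it may also be useful for other interacting systems with weak links.

\section*{Appendix A. Local rotation at a weak link}

We prove Lemma~\ref{lemgap}. Label the orbitals on the left of the link as
\[
c_0=A_0,\qquad c_1=B_{-1},\qquad c_2=A_{-1},\qquad c_3=B_{-2}.
\]
Put $d=\delta_{-1}$, $n_k=c_k^\dagger c_k$, $h_{kl}=c_k^\dagger c_l+c_l^\dagger c_k$ and
$g_{kl}=i(c_k^\dagger c_l-c_l^\dagger c_k)$. The hopping among these orbitals is
$h_{01}+d\,h_{12}+h_{23}$, and $g_{12}$ commutes with every $N_j$. Direct calculation
gives
\begin{align*}
i[H_0,g_{01}]&=2(n_0-n_1)+d\,h_{02}-\omega\,h_{01},\\
i[H_0,g_{12}]&=2d\,(n_1-n_2)-h_{02}+h_{13}.
\end{align*}
Here $\omega=\varepsilon_0-\varepsilon_{-1}+V(N_1-N_{-2}+n_2-B_0^\dagger B_0)$ is the
energy cost of the hop $c_1\to c_0$. It commutes with $c_0$ and $c_1$. We choose
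\[
S=-\kappa\Big[\frac12\,g_{01}+\frac{d}{4(1+d^2)}\,g_{12}\Big].
\]
This operator commutes with $Q$ and has norm at most $1$. Since
$G=Q+n_0-\frac\kappa2(n_1+n_2)$, we find
\[
G+i[H_0,S]=Q+R+\frac{1-\kappa}2,\qquad
R=(1-\kappa)\Big(n_0-\frac12\Big)+\kappa O_1+\kappa O_2,
\]
where
\[
O_1=\frac\omega2h_{01}-\Big[\frac d2-\frac d{4(1+d^2)}\Big]h_{02},\qquad
O_2=\frac{(2n_1-1)-d\,h_{13}-(2n_2-1)}{4(1+d^2)} .
\]
All these terms commute with $Q$.

Under the assumptions of the lemma, $\|O_1\|\le C_1$, where $C_1$ depends only on $K$
and $V$. The operator $O_1$ anticommutes with $n_0-\frac12$. For $\kappa\le\frac12$,
this gives
\[
\Big\|(1-\kappa)\Big(n_0-\frac12\Big)+\kappa O_1\Big\|
\le\sqrt{\frac{(1-\kappa)^2}4+\kappa^2C_1^2}\le\frac{1-\kappa}2+2\kappa^2C_1^2 .
\]
Likewise, $h_{13}$ anticommutes with $2n_1-1$, so that
\[
\|O_2\|\le\frac{\sqrt{1+d^2}+1}{4(1+d^2)}\le\frac1{2\sqrt{1+d^2}}\le\frac{1-\vartheta}2,
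\qquad\vartheta=1-(1+K^{-2})^{-1/2}>0 .
\]
Hence $\|R\|\le\frac12-\frac12\kappa\vartheta+2\kappa^2C_1^2$. The choice
$\kappa=\min\{\frac12,\vartheta/8C_1^2\}$ and $\gamma=\kappa\vartheta/2$ gives
$\|R\|\le(1-\gamma)/2$.

The link itself contributes $i[W,S]=T'+T'^\dagger$ with
$T'=\frac\kappa2c_1^\dagger B_0$. This operator lowers $Q$ by one. Taylor's formula now
gives Eq.~(\ref{rotation}) with
\[
X_u=\int_0^1ds\;e^{-isuS}\Big(i[G,S]-(1-s)[S,[S,H]]\Big)e^{isuS}.
\]
The commutators $[G,S]$ and $[H,S]$ have norms at most $C$, so $\|X_u\|\le C$. The only
part of $X_u$ that fails to commute with $Q$ comes from $\delta W$. It changes $Q$ by
$\pm1$ and has norm at most $C|\delta|$. Thus $|X_u|_Q\le C|\delta|$. \qed

\section*{Appendix B. Determinant at imaginary bias}

We prove Eq.~(\ref{imag}). In this appendix, constants depend only on $\gamma$. We have
$U(iy)=e^{tM}$ with $M=-iH+y\Gamma_q$. We write operators in blocks, with $+$ for the
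range of $P$ and $-$ for the range of $\bar P$. Put $\Gamma_+=P\Gamma_qP$ and
$\Gamma_-=-\bar P\Gamma_q\bar P$. On their respective ranges,
$\Gamma_\pm\ge\gamma/2-2|\delta|\ge\gamma/4$. The blocks of $M$ are
\[
M_{\pm\pm}=-iH_{\pm\pm}\pm y\Gamma_\pm,\qquad M_{-+}=\delta(-iT_q+yT'_q),\qquad
M_{+-}=\delta(-iT_q^\dagger+yT_q'^\dagger),
\]
and the last two have norms at most $2|\delta|$. For an operator $Z$ from the $+$ space
to the $-$ space, define the quadratic form
\[
\cD(Z)=\tr(\Gamma_+Z^\dagger Z)+\tr(\Gamma_-ZZ^\dagger)\ge\frac\gamma2\|Z\|_F^2 .
\]

\paragraph{Riccati equation.}
Consider
\begin{align*}
\dot Z&=M_{-+}+M_{--}Z-ZM_{++}-ZM_{+-}Z, & Z(0)&=0,\\
\dot\Xi&=(M_{++}+M_{+-}Z)\,\Xi, & \Xi(0)&=1 .
\end{align*}
The linear flow $Z\mapsto e^{sM_{--}}Ze^{-sM_{++}}$ contracts the operator norm by the
factor $e^{-\gamma ys/2}$. As long as $\|Z\|\le1$, Duhamel's formula gives
$\|Z\|\le8|\delta|/(\gamma y)\le\frac12$. The solution therefore exists for all
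$s\ge0$ and satisfies $\|Z\|\le\frac12$, and $\Xi$ is invertible. Differentiation shows
that the $+$ and $-$ blocks of $\Phi(s)=e^{sM}P$ are $\Xi$ and $Z\Xi$. In particular,
$|f(iy)|=e^{-ty\lambda}|\det\Xi(t)|$.

\paragraph{Reduction to the form $\cD$.}
Regard $\Phi$ as a map defined on the $+$ space, and let
$\Pi(s)=\Phi(\Phi^\dagger\Phi)^{-1}\Phi^\dagger$ be the projector onto its range. We have
\[
\Phi^\dagger\Phi=\Xi^\dagger(1+Z^\dagger Z)\Xi,\qquad
\frac d{ds}\ln\det\Phi^\dagger\Phi=2y\tr(\Pi\Gamma_q).
\]
It follows that
\begin{equation}
-\ln|f(iy)|=y\int_0^tds\,\big[\lambda-\tr(\Pi\Gamma_q)\big]
+\frac12\ln\det\big(1+Z(t)^\dagger Z(t)\big).
\label{volume}
\end{equation}
Every orthogonal projector $\Pi$ satisfies
\begin{equation}
\tr(\Pi\Gamma_q)-\tr\Gamma_+=-\tr\big[\Gamma_+(1-\Pi_{++})\big]-\tr(\Gamma_-\Pi_{--})
+2\delta\re\tr(T_q'^\dagger\Pi_{-+}).
\label{blocks}
\end{equation}
From $\Pi^2=\Pi$ we get $1-\Pi_{++}\ge\Pi_{-+}^\dagger\Pi_{-+}$ and
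$\Pi_{--}\ge\Pi_{-+}\Pi_{-+}^\dagger$. The right-hand side of Eq.~(\ref{blocks}) is thus
at most
\[
-\frac\gamma2\|\Pi_{-+}\|_F^2+2|\delta|\alpha_q\|\Pi_{-+}\|_F\le2\delta^2\alpha_q^2/\gamma .
\]
Maximizing over projectors of rank $r$ gives
$\lambda\le\tr\Gamma_++2\delta^2\alpha_q^2/\gamma$.

For $\Pi=\Pi(s)$, the blocks are $\Pi_{++}=(1+Z^\dagger Z)^{-1}$, $\Pi_{-+}=Z\Pi_{++}$
and $\Pi_{--}=Z\Pi_{++}Z^\dagger$. Equation~(\ref{blocks}) then gives
\[
\tr\Gamma_+-\tr(\Pi\Gamma_q)\le\cD(Z)+2|\delta|\alpha_q\|Z\|_F
\le2\cD(Z)+2\delta^2\alpha_q^2/\gamma .
\]
Inserting both bounds in Eq.~(\ref{volume}), we obtain
\begin{equation}
-\ln|f(iy)|\le2y\int_0^tds\,\cD(Z)+\frac12\|Z(t)\|_F^2+Cyt\,\delta^2\alpha_q^2 .
\label{reduced}
\end{equation}

\paragraph{Estimate of $\cD$.}
By Eq.~(\ref{weight}), $yY_q+i[H_0,Y_q]=T_q$. We remove the leading source term from
the Riccati equation by setting $\tilde Z=Z+i\delta Y_q$. Then
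\[
\frac{d\tilde Z}{ds}=M_{--}\tilde Z-\tilde ZM_{++}+\mathcal F,
\]
where
\[
\mathcal F=\delta y\,(T'_q-iY_q)+i\delta y\,(\Gamma_-Y_q+Y_q\Gamma_+)
-\delta^2(W_{--}Y_q-Y_qW_{++})-ZM_{+-}Z .
\]
The operator $Y_q$ maps the sector $Q=q$ to the sector $Q=q-1$. The restriction of
$\Gamma_q$ to either sector has norm at most $2$. Hence $\|\Gamma_-Y_q\|_F$ and
$\|Y_q\Gamma_+\|_F$ are at most $2\alpha_q$, and $\cD(Y_q)\le4\alpha_q^2$. Also
$\|ZM_{+-}Z\|_F\le|\delta|\,\|Z\|_F$. Using $|\delta|\le\gamma y/16$, we find
\[
\|\mathcal F\|_F\le C|\delta|y\,\alpha_q+\frac{\gamma y}{16}\|\tilde Z\|_F .
\]
Since $\cD(\tilde Z)\ge\frac\gamma2\|\tilde Z\|_F^2$, Young's inequality gives
\[
\frac d{ds}\|\tilde Z\|_F^2=-2y\,\cD(\tilde Z)+2\re\tr(\tilde Z^\dagger\mathcal F)
\le-y\,\cD(\tilde Z)+Cy\,\delta^2\alpha_q^2 .
\]
We integrate this from $\tilde Z(0)=i\delta Y_q$ and obtain
\[
\|\tilde Z(t)\|_F^2+y\int_0^tds\,\cD(\tilde Z)\le C\delta^2(1+yt)\,\alpha_q^2 .
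\]
Finally, $\cD(Z)\le2\cD(\tilde Z)+8\delta^2\alpha_q^2$ and
$\|Z\|_F^2\le2\|\tilde Z\|_F^2+2\delta^2\alpha_q^2$. Equation~(\ref{reduced}) now gives
Eq.~(\ref{imag}). \qed

\end{document}
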